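\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\calL}{\mathcal{L}}

\begin{document}

\title{Probabilistic Burnside groups of every exponent at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an infinite finitely generated group can satisfy the law $x^k=1$ with probability $1$ if and only if $k\geq 4$. This includes the exponents $4$ and $6$, for which all finitely generated groups satisfying the law itself are finite.

For every $k\geq 4$ our example is two-generated and contains a non-abelian free subgroup. For $k\geq 5$, the probability that $x^k=1$ tends to $1$ exponentially fast, both along the simple random walk and on the balls of the Cayley graph. Examples were previously known for large exponents, and relied on the theory of infinite Burnside groups. The present proof does not use that theory.
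\end{abstract}

\section{Introduction}

Let $G$ be a group with a finite generating set $S$, and let $\vec\mu=\{\mu_n\}$ be a sequence of probability measures on $G$. As in \cite{ABGK,GG}, the group \textbf{satisfies the law $x^k=1$ with probability $1$} with respect to $\vec\mu$ if
$$\limsup_{n\to\infty}\Pr_{x\sim\mu_n}(x^k=1)=1 .$$
We consider two kinds of sequences.
\begin{itemize}
\item \textbf{Random walks.} A step of the simple random walk is a uniformly chosen letter of $S^{\pm1}$. The \textbf{lazy} walk stays in place with probability $\frac12$ and otherwise makes such a step. Laziness removes a parity effect: in the infinite dihedral group generated by two reflections, the simple walk is at an involution at every odd time.
\item \textbf{Balls.} Here $\mu_n$ is uniform on the ball $B_G(n)$ of the Cayley graph.
\end{itemize}

The Burnside Problem asks for which $k$ a finitely generated group of exponent $k$ must be finite. This is so for $k\leq3$, for $k=4$ \cite{Sanov} and for $k=6$ \cite{Hall}. It fails for large $k$ \cite{NA,OL,Iv}, in particular for odd $k\geq557$ \cite{ART}, and the case $k=5$ is a well-known open problem. The probabilistic version is the following.

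\begin{question}\label{que}
For which $k$ must a finitely generated group that satisfies $x^k=1$ with probability $1$ be finite? For which $k$ must it at least satisfy some group law?
\end{question}

Amir, Blachar, Gerasimova and Kozma \cite{ABGK} established a probability gap for low powers and asked about other laws. Goffer and Greenfeld \cite{GG} gave, for odd $k>10^{10}$, a group with a free subgroup that satisfies $x^k=1$ with probability $1$. Goffer, Greenfeld and Olshanskii \cite{GGO} obtained several further phenomena, again for large odd $k$. These constructions adapt Olshanskii's presentation of an infinite Burnside group. They therefore depend on a negative solution of the classical problem, and cannot reach $k=4$ or $k=6$.

We answer both parts of Question \ref{que}. The answer differs from the classical one.

\begin{theorem}\label{main}
For a positive integer $k$, the following are equivalent:
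\begin{enumerate}
\item $k\geq4$;
\item some infinite finitely generated group satisfies $x^k=1$ with probability $1$ with respect to the lazy simple random walk;
\item some two-generated group with a non-abelian free subgroup does so.
\end{enumerate}
\end{theorem}

For all exponents above the critical one, we prove more.

\begin{theorem}\label{five}
For every $k\geq5$ and $m\geq2$ there are a group $G$, generated by a set $S=\{a,b,\dots\}$ of size $m$, and a constant $c>0$ such that:
\begin{enumerate}
\item $\Pr_{\mu_n}(x^k\neq1)\leq e^{-cn}$ for all large $n$, where $\mu_n$ is the law at time $n$ of the simple or the lazy simple random walk;
\item the same holds when $\mu_n$ is uniform on $B_G(n)$;
\item $a^2$ and $b^2$ freely generate a free subgroup of $G$.
\end{enumerate}
\end{theorem}

Thus there is a non-amenable group in which all but an exponentially small fraction of each large ball satisfies $x^6=1$, although its largest quotient of exponent $6$ is finite. Two limitations should be noted. For $k=4$ we obtain probability $1$ as an upper limit, as in the definition, and not as a limit. Also, we treat the simple and lazy simple random walks, whereas \cite{GG,GGO} treat general non-degenerate walks for their large exponents.

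The construction imposes $X^k=1$ for every long word $X$ that is nearly \textbf{incompressible}. To see why $4$ is the threshold, follow one letter of $X$ through a van Kampen diagram. It occurs $k$ times on the cell $X^k$, and each occurrence meets the inverse letter on a neighbouring cell. Continuing in this way, we trace a bipartite graph of degree $k$. If this graph returned to a cell at a different letter, that cell would carry a repetition, and many repetitions make a word compressible. So the graph is essentially planar, and a simple planar bipartite graph has average degree less than $4$.

The difficulty is that a typical word contains entire relators of much smaller length, so the presentation satisfies no small cancellation condition. For $k\geq5$ we handle all scales at once by a single inequality, in which these occurrences are an error term. For $k=4$ no error can be afforded. We then separate the scales and use an exact curvature count.

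Several ingredients come from earlier work. Counting diagrams at a small entropy cost is standard for random groups \cite{Gromov,Ollivier}, and compression of words is used in \cite{GGO} under the name of code length. Following a letter through a diagram is a form of the wall technique \cite{OW}. The induction on the rank for $k=4$ is modelled on Olshanskii's graded diagrams \cite{OL}, and the angles used there are a version of the weight test \cite{BP}.

Section \ref{sec:prelim} contains the preliminaries and Section \ref{sec:construction} the construction for $k\geq5$. Section \ref{sec:ineq} proves the main inequality, and Section \ref{sec:as} deduces Theorem \ref{five}. Section \ref{sec:four} treats $k=4$. The appendix treats $k\leq3$, where the conclusion is not new, and completes the proof of Theorem \ref{main}.

\section{Words and pictures}\label{sec:prelim}

Fix $k\geq4$ and an alphabet $S=\{a,b,\dots\}$ of size $m\geq2$, and put $h=2m-1$. Constants in $O(\cdot)$ depend only on $k$ and $m$.

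\subsection{Words and their deficiency}
We write $W(x)$ for the letter of $W$ at position $x$. Let $\calL$ be the set of subwords of reduced words in $a^{\pm2},b^{\pm2}$. In a word of $\calL$, all but at most two letters are grouped in pairs of equal adjacent letters.

Let $\mathrm K(W)$ be the plain Kolmogorov complexity of $W$, that is, the length of a shortest binary program that prints $W$ on a fixed universal machine \cite{LV}. The \emph{deficiency} of a reduced word is
$$d(W)=\max\{0,\ |W|-\mathrm K(W)/\log_2h\}.$$
An integer $x\geq0$ has a self-delimiting description with $O(\log(2+x))$ bits. Hence, for any $0<\gamma\leq\frac12$, a list of $r\geq1$ non-negative integers with sum at most $T$ has one with
\begin{equation}\label{eq:list}
O\big(\gamma T+r\log(1/\gamma)\big)\ \text{ bits.}
\end{equation}

\begin{lemma}\label{lem:K}
Let $W$ be a reduced word of length $p$.
\begin{enumerate}[label=(\alph*)]
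\item For $t\geq0$, at most $2h^{p-t}$ reduced words of length $p$ have deficiency greater than $t$.
\item Suppose that a fixed algorithm computes, from a self-delimiting string of $\ell$ bits, the number $p$ and a system of equations $W(x)=W(x')^{\pm1}$ with $x\neq x'$, all valid in $W$. Then at most $2d(W)+O(\ell)$ positions occur in the system.
\item If $W_1,\dots,W_r$ are disjoint subwords of $W$, then
$$\textstyle\sum_j d(W_j)\leq d(W)+O(\gamma p+r\log(1/\gamma)).$$
\item Inversion, and cyclic shifts of a cyclically reduced word, change the deficiency by $O(\log(2+p))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), count programs. For (b), suppose that $r$ positions occur. At least $r/2$ of them are determined by earlier positions, so the system has $O(h^{p-r/2})$ reduced solutions. Describe $W$ by the string and its index among these solutions. For (c), give the places of those $W_j$ that have positive deficiency, shortest programs for them together with the lengths of these programs, and an index for the remaining letters. Item (d) is immediate.
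\end{proof}

\subsection{Pictures}
We work with the duals of van Kampen diagrams, see \cite{BP}. A \emph{picture} is a finite graph embedded in the sphere, possibly with loops and multiple edges, in which each half-edge carries a letter of $S^{\pm1}$. The two halves of an edge carry inverse letters. The \emph{label} of a vertex is the word read around it.

All our relators have the form $X^k$. Each vertex of a picture is either a \emph{cell}, labelled by a cyclic shift of a relator or of its inverse, or is declared \emph{exceptional}. By van Kampen's lemma, a word $W$ is trivial in the group if and only if there is a picture with a single exceptional vertex, labelled $W$. A vertex labelled $W_1W_2$ can be split into two exceptional vertices labelled $W_1$ and $W_2$.

Each vertex $F$ comes with an expression $X_F^{\alpha}$ of its label, where $1\leq\alpha\leq k$. For a cell $\alpha=k$, and for an exceptional vertex $\alpha=1$ unless stated otherwise. We call $X_F$ the \emph{period} of $F$. Each half-edge at $F$ has a \emph{position} in $\mathbb Z/|X_F|$, and its letter depends only on that position. In particular, the two ends of a loop have different positions. The \emph{weight} $P$ of a picture is the sum of the lengths of the periods of its cells.

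Two edges are \emph{twins} if they join the same two distinct vertices and have the same position at each of them. Suppose that twins join cells $\Pi,\Pi'$ of a picture $\Delta$ and bound a disc $D$ containing no exceptional vertex. Keep $\Pi,\Pi'$, the contents of $D$, and one of the twins. This gives a picture $\Delta_D$, in which we regard $\Pi$ and $\Pi'$ as exceptional. Their labels are $X_\Pi^{\alpha}$ and $X_{\Pi'}^{\alpha'}$, with $1\leq\alpha,\alpha'<k$.

\begin{lemma}\label{lem:cancel}
If $\alpha=\alpha'=1$, then $\Pi$ and $\Pi'$ can be removed from $\Delta$ at the price of adding $k$ mirror copies of each cell of $D$. The exceptional labels do not change.
\end{lemma}

\begin{proof}
Let $e$ be the twin that was kept. Take the $k$-fold cover of $\Delta_D$ branched at $\Pi$ and $\Pi'$. It contains a copy of a small neighbourhood $N$ of $\Pi\cup e\cup\Pi'$ in $\Delta$. Reflect the complement of this copy, invert its letters, and glue it into $\Delta$ in place of $N$.
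\end{proof}

\subsection{Describing a subpicture}
In this subsection all labels are cyclically reduced. Two edges are \emph{parallel} if they bound a two-sided face of their connected component. An \emph{arc} is a maximal chain of parallel edges. There are no one-sided faces, so by Euler's formula a picture with $v$ vertices has at most $3v$ arcs.

Let $F$ be a vertex, and let $\Delta'$ be the component of $F$ in the subgraph spanned by some set of vertices. Join two positions, at any vertices of $\Delta'$, whenever an edge of $\Delta'$ has its ends at them. Let $R(F,\Delta')$ be the set of positions of $F$ that are connected by a chain of such steps to a different position of $F$.

\begin{lemma}\label{lem:describe}
If $\Delta'$ has $E$ arcs and the labels of its vertices have total length $T$, then
$$|R(F,\Delta')|\leq 2d(X_F)+O\big(\gamma T+(E+1)\log(1/\gamma)\big).$$
\end{lemma}

\begin{proof}
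There are at most $12^E$ rooted planar maps with $E$ edges \cite{Tutte}. Describe the map formed by the arcs of $\Delta'$. Then list the number of edges in each arc, the number of omitted half-edges in each corner, the exponent of each vertex, and the position of the root at $F$. By \eqref{eq:list} this takes $O(\gamma T+(E+1)\log(1/\gamma))$ bits. These data determine all the chains, and each chain gives an equation between two letters. Apply Lemma \ref{lem:K}(b).
\end{proof}

\section{The construction}\label{sec:construction}

Throughout Sections \ref{sec:construction}--\ref{sec:as}, let $k\geq5$. We first choose a small $\eta\in(0,\frac12)$, depending on $k$ and $m$, and then a large integer $n_0$. Put $\delta=(\log n_0)/n_0$, so that $\delta$ is as small as we wish compared with $\eta$.

\begin{definition}
A word $X$ is \textbf{admissible} if it is cyclically reduced, $|X|\geq n_0$, and $d(X)\leq\eta|X|$.
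\end{definition}

The group of Theorem \ref{five} is
\begin{equation}\label{eq:G}
G=\langle S\mid X^k=1\ :\ X\text{ is admissible}\rangle .
\end{equation}
By Lemma \ref{lem:K}(d), the period $X$ of any cell satisfies $d(X)\leq2\eta|X|$. A picture of weight $P$ has at most $P/n_0$ cells.

\begin{lemma}\label{lem:most}
There is a constant $A$ such that, for all $\ell\geq1$, at most $A\ell h^{(1-\eta)\ell}$ reduced words $W$ of length $\ell$ have $W^k\neq1$ in $G$.
\end{lemma}

\begin{proof}
Write such a word as $uXu^{-1}$, with $X$ cyclically reduced of length $p$. Then $X$ is not admissible. There are at most $2h^{(\ell-p)/2}$ choices of $u$. There are at most $2h^{(1-\eta)p}$ choices of $X$ if $p\geq n_0$, and boundedly many otherwise. Sum over $p$.
\end{proof}

It remains to show that $G$ does not collapse.

\section{An inequality for pictures over Presentation \ref{eq:G}}\label{sec:ineq}

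\begin{proposition}\label{prop:main}
There is a constant $C=C(k,m)$ with the following property. Let $\Delta$ be a picture of weight $P$ with no twins. Suppose that it has two exceptional vertices, labelled $Y_1^{\alpha_1}$ and $Y_2^{\alpha_2}$, where $Y_s$ is cyclically reduced of length $q_s$ and $1\leq\alpha_s\leq k$. If $P+q_1+q_2\geq n_0$, then
$$\tfrac12P+\alpha_1q_1+\alpha_2q_2\ \leq\ 2\min(q_1,q_2)+C\big(d(Y_1)+d(Y_2)\big)+C\delta(q_1+q_2).$$
The same holds with only one exceptional vertex, if we take $Y_2$ to be empty.
\end{proposition}

\begin{proof}
The number of edges of $\Delta$ is $L=\frac12(kP+\alpha_1q_1+\alpha_2q_2)$. We shall show that it is not much more than $2P+\min(q_1,q_2)$. Put $M=200$, $\lambda=400k^3M^2$, $J=50k$ and $\Lambda=\lambda^{J-1}$.

\smallskip
\emph{Step 1. Bands.} Sort the cells by the residue modulo $J$ of $\lfloor\log_\lambda p\rfloor$, where $p$ is the length of the period. Discard the class of smallest weight, together with its edges. At most $kP/J=P/50$ edges are lost.

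The other cells fall into \emph{bands}. The periods in band $t$ have lengths in $[t,\Lambda t)$, and those in higher bands have lengths at least $\lambda\Lambda t$. Let $N_t$ be the number of cells in band $t$, and $B_t$ the number of cells in higher bands. Summing over the non-empty bands, we have
\begin{equation}\label{eq:bands}
\sum_t tN_t\leq P,\qquad \sum_t t\leq P,\qquad \sum_t\Lambda tB_t\leq 2P/\lambda .
\end{equation}
The last bound is a geometric series for each cell. Call a vertex \emph{large} for band $t$ if it is exceptional or lies in a higher band.

\smallskip
\emph{Step 2. Clusters.} For each $\varepsilon>0$, every planar graph with $N$ vertices can be broken into components of size bounded in terms of $\varepsilon$ by deleting at most $\varepsilon N$ vertices \cite{LT}. Apply this to each band with $\varepsilon=1/(50k\Lambda)$, and discard the deleted cells with their edges. At most $P/50$ edges are lost. The remaining components of the bands are the \emph{clusters}. Each has at most $M_1=O(1)$ cells.

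If a cluster in band $t$ is joined to a large vertex by fewer than $t/500$ edges, discard these edges. By planarity there are at most $2(N_t+B_t+2)$ adjacent pairs consisting of a cluster and a large vertex. So by \eqref{eq:bands} at most $P/50$ edges are lost. The large vertices still joined to a cluster are its \emph{neighbours}. Each cluster has $O(1)$ neighbours.

\smallskip
\emph{Step 3. Repetitions.} For each remaining vertex $F$, take the following vertices: $F$ itself; the cluster containing $F$, if $F$ is a cell; all clusters of which $F$ is a neighbour; and the other exceptional vertex, if $F$ is exceptional. Let $\Delta_F$ be the component of $F$ in the subgraph of $\Delta$ that they span. Put $R_F=R(F,\Delta_F)$ and $R=\sum_F|R_F|$.

Each vertex, and hence each arc, belongs to $O(1)$ of the subgraphs $\Delta_F$. The number of arcs of $\Delta$ is at most $3(P/n_0+2)$, which is $O((P+q_1+q_2)/n_0)$. Lemma \ref{lem:describe} with $\gamma=1/n_0$ therefore gives
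\begin{equation}\label{eq:R}
R\leq4\eta P+2d(Y_1)+2d(Y_2)+O\big(\delta(P+q_1+q_2)\big).
\end{equation}

Consider the edges with both ends at exceptional vertices. A loop at $F$ ends in $R_F$, so there are $O(R)$ loops. Suppose that two edges join one position of $Y_1$ to $Y_2$. They are not twins, so they end at different positions of $Y_2$, and these both belong to the set $R_F$ of that vertex. The same holds with $Y_1$ and $Y_2$ exchanged. Hence the number of edges considered here is at most
\begin{equation}\label{eq:exc}
\min(q_1,q_2)+O(R).
\end{equation}

\smallskip
\emph{Step 4. Threads.} Fix a cluster. Its \emph{nodes} are the pairs consisting of one of its cells and a position of that cell. The edges inside the cluster form a graph on the nodes, of degree at most $k$. A \emph{thread} is a component of this graph, together with the edges that lead from it to neighbours of the cluster. Every remaining edge not counted in \eqref{eq:exc} lies in exactly one thread. Altogether the threads have at most $P$ nodes.

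Call a thread \emph{bad} if it has two nodes on one cell, or reaches a neighbour at two different positions. In the first case it has a node in some $R_F$, and in the second it has an edge ending in some $R_F$. So there are $O(R)$ bad threads. Also, any thread has at most $M_1$ nodes outside the sets $R_F$. Hence the bad threads contain $O(R)$ edges in total.

Now take a good thread with $\nu$ nodes which reaches $\beta$ neighbours. It is a subgraph of $\Delta$ with $\nu+\beta$ vertices, so it is planar. It has no loops, and it has no multiple edges because $\Delta$ has no twins. At each of its vertices all its half-edges carry the same letter, and adjacent vertices carry inverse letters. So it is bipartite. A simple planar bipartite graph with $v\geq3$ vertices has at most $2v-4$ edges. Therefore the thread has at most
\begin{equation}\label{eq:thread}
2\nu+2(\beta-2)^+
\end{equation}
edges, where $x^+=\max(x,0)$.

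\smallskip
\emph{Step 5. Threads with many neighbours.} Cut the nodes of each good thread into at most $1+\nu/M$ connected \emph{parts} with at most $kM$ nodes each. To do so, take a rooted spanning tree and repeatedly remove a minimal rooted subtree with at least $M$ nodes. If the parts reach $\beta_1,\beta_2,\dots$ neighbours, then
$$(\beta-2)^+\leq2\nu/M+\textstyle\sum_j(\beta_j-2)^+,\qquad \beta_j\leq k^2M .$$
Call a part \emph{branching} if $\beta_j\geq3$.

Choose a maximal family of branching parts in band $t$ whose sets of cells are pairwise disjoint, and let $r$ be its size. Contract each member to a point. This gives a simple planar bipartite graph between $r$ vertices of degree at least $3$ and at most $B_t+2$ large vertices. If $r>0$, then $3r\leq2(r+B_t+2)-4$. Thus $r\leq2B_t$.

Every branching part in the band meets one of the at most $2kMB_t$ cells used by the family, and each cell has fewer than $\Lambda t$ nodes. So the band has at most $2kM\Lambda tB_t$ branching parts. By \eqref{eq:bands}, the sum of $2(\beta-2)^+$ over all good threads is at most
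$$4P/M+8k^3M^2P/\lambda=P/25 .$$

\smallskip
\emph{Step 6.} Adding the losses in Steps 1 and 2, the bad threads, \eqref{eq:exc} and \eqref{eq:thread}, we get
$$L\leq(2+\tfrac1{10})P+\min(q_1,q_2)+O(R).$$
Since $k\geq5$, it follows that
$$\tfrac45P+\alpha_1q_1+\alpha_2q_2\leq2\min(q_1,q_2)+O(R).$$
Substitute \eqref{eq:R}. For small $\eta$ and $\delta$, the multiple of $P$ that appears on the right is at most $\frac3{10}P$. This proves the proposition.
\end{proof}

The proposition itself allows us to remove the hypothesis on twins.

\begin{lemma}\label{lem:notwins}
Let $W=1$ in $G$, and let $\Delta$ have the least weight among the pictures whose only exceptional vertex is labelled $W$. Then $\Delta$ has no twins.
\end{lemma}

\begin{proof}
The exceptional vertex has one half-edge at each position, so twins can only join cells. Suppose that there are twins. Among the discs that are bounded by twins and avoid the exceptional vertex, choose a disc $D$ with the fewest interior edges. Twins of $\Delta_D$ would bound a smaller such disc, so $\Delta_D$ has none.

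Let $P_0$ be the weight of $\Delta_D$, and let $p,p'$ be the lengths of the periods of its two exceptional vertices. These are periods of cells, so Proposition \ref{prop:main} gives
$$\tfrac12P_0+\alpha p+\alpha'p'-2\min(p,p')\leq C(2\eta+\delta)(p+p')<\frac{p+p'}{2k}.$$
If $\alpha+\alpha'\geq3$, the left side is at least $(p+p')/2$, which is impossible. So $\alpha=\alpha'=1$ and $kP_0<p+p'$. Now Lemma \ref{lem:cancel} lowers the weight of $\Delta$, a contradiction.
\end{proof}

\section{The law $x^k=1$ holds almost surely}\label{sec:as}

\begin{lemma}\label{lem:free}
No non-empty word of $\calL$ is trivial in $G$.
\end{lemma}

\begin{proof}
Let $W$ be a shortest counterexample, and put $q=|W|$. By minimality, $W$ is cyclically reduced. Take a picture as in Lemma \ref{lem:notwins}. A loop at the exceptional vertex would enclose a shorter counterexample, so all $q$ edges at this vertex lead to cells. Since $d(W)\leq q$, Proposition \ref{prop:main} gives $P=O(q)$.

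Consider a cell with period $X$ of length $p$, joined to $W$ by $u$ edges that form $r$ arcs. After cutting at most one arc at the starting point of $W$, each of these arcs reads a word of $\calL$. So at least $(u-2r-2)/k$ positions of $X$ occur in valid equations of the form $X(x)=X(x+1)$. These equations are specified by $O(r+1)$ integers with sum $O(p)$. By Lemma \ref{lem:K}(b) and \eqref{eq:list},
$$u=O\big(\eta p+p/n_0+(r+1)\log n_0\big).$$
There are $O(P/n_0)$ cells and arcs. Summing over the cells, we get
$$q=O((\eta+\delta)P)=O((\eta+\delta)q),$$
which is false for small $\eta$ and $\delta$.
\end{proof}

\begin{lemma}\label{lem:growth}
For all large $n$ we have $\#B_G(n)\geq h^{(1-\eta/2)n}$.
\end{lemma}

\begin{proof}
There are at least $h^n$ cyclically reduced words of length $n$. By Lemma \ref{lem:K}(a), at least half of them have deficiency at most $2$. Fix such a word $U$. We show that at most $2^{O(\delta n)}$ such words $V$ are equal to $U$ in $G$. This suffices, since $\delta$ is small compared with $\eta$.

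Take a picture for $UV^{-1}$ as in Lemma \ref{lem:notwins}, and split its exceptional vertex into two vertices labelled $U$ and $V^{-1}$. Proposition \ref{prop:main} gives $P=O(\delta n)$ for large $n$. So $O(\delta n)$ letters of $V^{-1}$ are joined to cells, and there are $O(\delta n/n_0)$ arcs. By Lemma \ref{lem:describe}, applied to the vertex $V^{-1}$ alone with $\gamma=1/n_0$, only $O(\delta n)$ of its letters lie on loops.

All other letters of $V^{-1}$ are joined to letters of $U$. As in Lemma \ref{lem:describe}, the subpicture spanned by these two vertices is described by $O(\delta n)$ bits. This description, the word $U$, and $O(\delta n)$ further letters determine $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
Item (3) follows from Lemma \ref{lem:free}.

For Item (1), run the walk in the free group on $S$. It has positive speed, so outside an event of exponentially small probability the reduced word at time $n$ has length at least $n/10$. Given its length, this word is uniformly distributed. Apply Lemma \ref{lem:most}.

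For Item (2), each $x\in B_G(n)$ with $x^k\neq1$ is represented by a reduced word of length at most $n$. By Lemma \ref{lem:most} there are at most $An^2h^{(1-\eta)n}$ such elements. Compare this with Lemma \ref{lem:growth}.
\end{proof}

\section{Exponent four}\label{sec:four}

Now let $k=4$. Fix a small constant $\tau>0$, and then a much smaller constant $\theta>0$. A rapidly increasing sequence $n_1<n_2<\cdots$ will be chosen below. A \textbf{period of rank $i$} is a cyclically reduced word $X$ with
$$\big||X|-n_i\big|\leq n_i^{2/3}\qquad\text{and}\qquad d(X)\leq n_i^{2/3}.$$
Let $G(i)$ be defined by the relations $X^4=1$ for all periods of rank at most $i$, and let $G$ be defined by the relations of all ranks. The rank of a cell is the rank of its relator.

Call a picture \emph{reduced} if no twins between two cells of the same rank $j$ bound a disc that contains only cells of rank less than $j$ and has $\alpha=\alpha'=1$. Every word trivial in $G(i)$ has a reduced picture. Indeed, minimize the number of cells of rank $i$, then of rank $i-1$, and so on, and use Lemma \ref{lem:cancel}.

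In this section, an exceptional vertex is labelled by a reduced word $W$, read from a marked corner. It is declared either \emph{plain} or \emph{special}, and it may be special only if $W\in\calL$. Put $e(W)=1+d(W)$ if it is plain, and $e(W)=1$ if it is special. Subwords inherit the type.

\begin{proposition}\label{prop:four}
The sequence $(n_i)$ can be chosen so that, for every $i\geq0$:
\begin{enumerate}[label=(\alph*)]
\item no non-empty word of $\calL$ is trivial in $G(i)$;
\item there is a constant $C_i$ such that, in every reduced picture over $G(i)$ with exceptional labels $W_1,\dots,W_g$ of total length $L$, the number of edges joining exceptional vertices to cells is at most
$$\theta(1-2^{-i})L+C_i\textstyle\sum_se(W_s).$$
\end{enumerate}
\end{proposition}

The case $i=0$ is trivial. Assume the proposition for $i-1$, and let $n=n_i$ be large. Constants in $O_*(\cdot)$ may depend on $\tau,\theta$ and $C_{i-1}$, but not on $n$. By induction, we need only consider a reduced picture with $g\geq1$ that has a cell of rank $i$.

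\subsection{Bundles and regions}
At the marked corner of each exceptional vertex, attach an unlabelled edge leading to a new special vertex with empty label. The \emph{main vertices} are the $2g$ exceptional vertices and the cells of rank $i$. From now on, a cell with no stated rank has rank $i$.

A loop at a main vertex is \emph{trivial} if it bounds a disc containing no other main vertex. Consider all other edges between main vertices. Group two of them together whenever the strip between them contains no main vertex. The resulting classes are the \emph{bundles}, and they are the edges of a planar graph $\Gamma$ on the main vertices.

A bundle has two \emph{sides}, which are the subwords of the labels running from its first edge to its last. The subwords between consecutive sides are the \emph{gaps}, and they may be empty. A cell that meets no bundle has a single gap, which we start outside all trivial loops. Because of the added edges, no side or gap passes through a marked corner. For a side or gap $\sigma$ on a cell, put $e(\sigma)=n^{3/4}$.

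A \emph{region} is a component $\Omega$ of the complement of $\Gamma$, and each gap faces one region. Let $s(\Omega)$ be the number of bundles along the boundary of $\Omega$, counted with multiplicity, and let $\chi(\Omega)$ be its Euler characteristic. Since there are at least three main vertices, every region that is a disc has $s(\Omega)\geq3$. All other regions have $\chi(\Omega)\leq0$.

\begin{lemma}\label{lem:thin}
There is a constant $1\leq C=O_*(1)$ such that the following hold. For a bundle with sides $\sigma,\sigma'$, at most
$$\tau(|\sigma|+|\sigma'|)+C(e(\sigma)+e(\sigma'))$$
letters of the sides are not on edges of the bundle. The gaps $\sigma$ of a region have total length at most $C\sum e(\sigma)$.
\end{lemma}

\begin{proof}
Cut out the strip of the bundle, or the region, and turn its sides, or its gaps, into exceptional vertices. Split each word that lies on a cell into at most four plain words no longer than the period. These have deficiency $O(n^{2/3})$, by Lemma \ref{lem:K}(c),(d). We obtain a reduced picture over $G(i-1)$. If $u_\sigma$ letters of $\sigma$ are joined to cells of lower rank, then by induction
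$$\textstyle\sum u_\sigma\leq\theta\sum|\sigma|+O_*(\sum e(\sigma)).$$

The only other letters to be counted lie on trivial loops, and each such loop has both ends in the same word $\sigma$. A special word has no trivial loops, by Item (a) for $i-1$. Otherwise, mark each letter of $\sigma$ as the left end of a trivial loop, the right end of one, or neither. These marks determine the loops. As $\sigma$ is reduced, a run of left ends is followed by a letter joined to a cell of lower rank, and a run of right ends is preceded by one. So the marks form at most $4u_\sigma+1$ runs.

Apply Lemma \ref{lem:K}(b) and \eqref{eq:list} with $\gamma=\sqrt\theta$, either to $\sigma$ or to the period of the cell that carries it. In the second case each position occurs at most four times in $\sigma$. We find that the number of letters of $\sigma$ on trivial loops is
$$O\big(\sqrt\theta\,|\sigma|+u_\sigma\log(1/\theta)\big)+O_*(e(\sigma)).$$
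Summing gives the first assertion, since $\theta$ is small compared with $\tau$. In a region every letter of every gap has been counted, and the second assertion follows.
\end{proof}

Put $\varepsilon=\tau/(2000C)$. A subword $\sigma$ of a plain label is \emph{bad} if $e(\sigma)>\varepsilon n$. All other sides and gaps have $e(\sigma)\leq\varepsilon n$. Let $D$ be the largest value of $\sum e(\sigma)$ over families of disjoint bad subwords. Such a family has at most $D/(\varepsilon n)$ members. So Lemma \ref{lem:K}(c) with $\gamma=1/n$ gives, for large $n$,
\begin{equation}\label{eq:D}
D\leq2\textstyle\sum_se(W_s)+O(L/n).
\end{equation}

A bundle is \emph{tight} if it has a side on a cell and no bad side. By Lemma \ref{lem:thin}, at most $10\tau n$ letters of its sides are not on its edges. So the way in which it matches its two sides is described by $O(\tau\log(1/\tau)n)$ bits. As $\tau$ is small, Lemma \ref{lem:K}(b) has the following consequence.
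\begin{itemize}
\item[$(*)$] Suppose that at most three tight bundles, together with the periodicity of cells and the pairing of letters in $\calL$, force equations that involve at least $n/9$ positions of a word of length $O(n)$. Then this word has deficiency at least $n/20$. So it is not the period of a cell, and if it is a subword of a plain label then it is bad.
\end{itemize}

\subsection{Angles}
A gap is \emph{long} if it has more than $\tau n$ letters. We give each gap an \emph{angle}. Gaps on exceptional vertices have angle $0$. For cells there are three cases.
\begin{itemize}
\item If the cell has a long gap, its long gaps have angle $8$ and its other gaps have angle $0$.
\item If it has no long gap and has at least eight gaps, each gap has angle $1$.
\item Otherwise, choose an interval of $\lfloor n/8\rfloor$ positions of the period which avoids all gaps, including the empty ones. Its four copies on the cell are the \emph{windows}, and each lies in a side. The angle of a gap is the number of its two adjacent sides that contain a window.
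\end{itemize}

\begin{lemma}\label{lem:window}
A side of a tight bundle contains at most one window. It contains none if the opposite side is special or lies on the same cell.
\end{lemma}

\begin{proof}
Suppose that the side contains a window. If the opposite side is special, all but $O(\tau n)$ letters of the window are forced to be equal in pairs. If it lies on the same cell, all but $O(\tau n)$ of them are joined to other positions of that cell. Both cases contradict $(*)$.

Now suppose that the side contains two consecutive windows, at distance $p$. For all but $O(\tau n)$ places $x$ in the first window, both $x$ and $x+p$ lie on edges of the bundle. The other ends of these two edges carry equal letters, at distance $n+O(\tau n)$. If they lie on a cell and have the same position, then they are exactly one period apart, which is impossible in a reduced picture. So they have different positions. Hence $(*)$ applies to the opposite cell or to the opposite plain side, a contradiction.
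\end{proof}

It follows that the angles of a cell add up to at least $8$, unless it meets a bundle with a bad side. There are $O_*(D/n)$ such cells.

Call a region \emph{bad} if it has a bad gap, borders a bundle with a bad side, or has a gap that forms a bad word together with its two adjacent sides. The words of this last kind split into two families of disjoint words. So there are $O_*(D/n)$ bad regions.

\begin{lemma}\label{lem:triangle}
Let $\Omega$ be a disc with $s(\Omega)=3$ which is not bad and has no long gap. Then at most one of its gaps has angle $2$.
\end{lemma}

\begin{proof}
Let $B_1,B_2,B_3$ be the bundles around $\Omega$. Suppose that the angle is $2$ at the cell $\Pi$ between $B_1$ and $B_2$, and at the cell $\Pi'$ between $B_2$ and $B_3$. All three bundles are then tight. Let $B_j$ have $b_j$ edges, numbered starting from $\Omega$. Up to an error $O(\tau n)$, the number of an edge is its distance from $\Omega$ along either side.

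The sides of $B_1$ and $B_2$ on $\Pi$ contain consecutive windows, and so do the sides of $B_2$ and $B_3$ on $\Pi'$. Hence, up to errors $O(\tau n)$,
$$b_1+b_2\geq\tfrac98n,\qquad b_2+b_3\geq\tfrac98n,\qquad b_1,b_2,b_3\geq\tfrac18n .$$
Put $b^*=\min(b_2,n)$, and take the $t$-th edge of $B_2$, where $b^*-n/8\leq t\leq b^*$. Move from it by one period along $\Pi$, across the gap. For all but $O(\tau n)$ values of $t$ we arrive at an edge of $B_1$. In the same way, moving along $\Pi'$ we arrive at an edge of $B_3$.

At the third vertex of $\Omega$, these two edges carry inverse letters, so they have different positions. This vertex is not special, by Lemma \ref{lem:window}. So $(*)$ applies, either to its period or to the word formed by its gap and the two adjacent sides. Both are impossible.
\end{proof}

\subsection{Proof of Proposition \ref{prop:four}}
Define the curvature of a region by
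$$\kappa(\Omega)=8\chi(\Omega)-4s(\Omega)+(\text{the sum of the angles of its gaps}).$$
Euler's formula for $\Gamma$ reads
\begin{equation}\label{eq:euler}
16=16g+\sum_{\text{cells }\Pi}\big(8-\text{the sum of the angles of }\Pi\big)+\sum_\Omega\kappa(\Omega).
\end{equation}

Fix a region $\Omega$ and write $s=s(\Omega)$. Let $\ell$ be the number of its long gaps, and let $D_\Omega$ be the sum of $e(\sigma)$ over its bad gaps. The gap of a cell that meets no bundle is long, so $\Omega$ has at most $s+\ell$ gaps. By Lemma \ref{lem:thin}, their total length is at most $C(\varepsilon n(s+\ell)+D_\Omega)$. Hence
\begin{equation}\label{eq:long}
\ell\leq s/999+O_*(D_\Omega/n).
\end{equation}
The angles of $\Omega$ add up to at most $2s+8\ell$, so in all cases
$$\kappa(\Omega)\leq8-s+O_*(D_\Omega/n).$$

Call $\Omega$ \emph{outer} if it has a gap on an exceptional vertex. We claim that a region which is not bad has $\kappa(\Omega)\leq0$, and has $\kappa(\Omega)\leq-s/3$ if it is outer. Here $D_\Omega=0$, and there are three cases.
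\begin{itemize}
\item Suppose that $\chi(\Omega)\leq0$ or $\ell\geq1$. In the second case $s\geq999$, by \eqref{eq:long}. In both cases $\kappa(\Omega)\leq-s$.
\item Suppose that $\Omega$ is a disc with $\ell=0$ and $s\geq4$. Then $\kappa(\Omega)\leq8-2s$, and $\kappa(\Omega)\leq6-2s$ if $\Omega$ is outer.
\item Suppose that $\Omega$ is a disc with $\ell=0$ and $s=3$. By Lemma \ref{lem:triangle}, its angles add up to at most $4$, and to at most $3$ if it is outer.
\end{itemize}
This proves the claim. Let $H$ be the sum of $s(\Omega)$ over the outer regions, and note that $H>0$. Then \eqref{eq:euler} gives
\begin{equation}\label{eq:H}
H\leq48(g-1)+O_*(D/n).
\end{equation}

For Item (a), take a reduced picture for a non-empty word of $\calL$, and declare its exceptional vertex special. Then $g=1$ and $D=0$, which contradicts \eqref{eq:H}. So the picture has no cell of rank $i$, and this contradicts Item (a) for $i-1$.

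For Item (b), note that the exceptional vertices carry at most $H$ sides. Each edge to be counted starts in a gap or in a side.
\begin{itemize}
\item By Lemma \ref{lem:thin} and \eqref{eq:long}, the gaps of outer regions have total length $O_*(nH+D)$.
\item By Lemma \ref{lem:thin}, a side $\sigma$ whose opposite side lies on a cell has length $O_*(n+e(\sigma))$. These sides contribute $O_*(nH+D)$.
\item To each bundle with both sides on exceptional vertices, apply Item (b) for $i-1$. These bundles contribute at most $\theta(1-2^{1-i})L+O_*(nH+D)$.
\end{itemize}
By \eqref{eq:H} and \eqref{eq:D}, the total is at most
$$\big(\theta(1-2^{1-i})+O_*(1/n)\big)L+O_*(n)\textstyle\sum_se(W_s).$$
For large $n=n_i$ this proves Item (b). \qed

\begin{theorem}\label{four}
The group $G$ satisfies $x^4=1$ with probability $1$ with respect to the lazy simple random walk, and $a^2,b^2$ freely generate a free subgroup of $G$.
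\end{theorem}

\begin{proof}
The second assertion follows from Proposition \ref{prop:four}(a). For the first, let $v>0$ be the speed of the walk in the free group. Write the reduced word at time $\lceil n_i/v\rceil$ as $uXu^{-1}$, with $X$ cyclically reduced. With probability tending to $1$, its length differs from $n_i$ by at most $n_i^{3/5}$ and $|u|\leq\log n_i$. Given its length, $X$ is uniform among cyclically reduced words. So by Lemma \ref{lem:K}(a), $X$ is a period of rank $i$ with probability tending to $1$.
\end{proof}

\appendix
\section{Exponents at most three}

The following is a form of the rigidity of low powers studied in \cite{ABGK}. We include a short proof.

\begin{lemma}\label{lem:small}
Let $k\leq3$. If a finitely generated group $G$ satisfies $x^k=1$ with probability $1$ with respect to the lazy simple random walk, then $G$ is finite.
\end{lemma}

\begin{proof}
Fix $r$. After $2r$ steps, the walk is at each element of $B_G(2r)$ with positive probability. Choose a large time at which $x^k\neq1$ has sufficiently small probability, and condition on the first $2r$ steps. A union bound gives an element $y$ with $(gy)^k=1$ for all $g\in B_G(2r)$. Hence $(gyg')^k=1$ for all $g,g'\in B_G(r)$. Below, $r$ is large enough for the finitely many elements involved.

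If $k=1$, then $G$ is trivial. If $k=2$, conjugation by $y$ inverts every element of $B_G(r)$, so $G$ is abelian.

Let $k=3$. If $z^3=(zf)^3=(zf^{-1})^3=1$, then
$$f^{z^2}f^zf=1=ff^zf^{z^2},$$
so $f$ commutes with $f^z$. Fix $u,c\in G$ and put $v=u^c$. Taking $f=u$ and $z=gyg'^{-1}$ with $g,g'\in\{1,c\}$, we see that $\langle u,v\rangle$ commutes with $\langle u,v\rangle^y$. Use $f^{y^2}=f^{-1}(f^{-1})^y$ for $f=u$, $v$ and $uv$. Comparing $(uv)^{y^2}$ with $u^{y^2}v^{y^2}$ gives $ww^y=1$, where $w=uvu^{-1}v^{-1}$. Since also $ww^yw^{y^2}=1$, we get $w=1$. So every element of $G$ commutes with its conjugates, and $G$ is nilpotent \cite{Levi}.

In all cases $G$ is nilpotent. If it were infinite, it would map onto $\mathbb Z$, and the probability that the walk is at a torsion element would tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{five} and \ref{four}, with $m=2$, show that (1) implies (3). Clearly (3) implies (2), and (2) implies (1) by Lemma \ref{lem:small}.
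\end{proof}

\end{document}
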